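\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\expec}{\mathbb{E}}
\DeclareMathOperator{\codeg}{codeg}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\title{A short proof of a concentration result\\ for random induced subhypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Retain each vertex of a $k$-uniform hypergraph independently with probability
$p$, and count the edges that survive. Wolfovitz proved that this count is
sharply concentrated under certain conditions on degrees and co-degrees. We give
a short proof of his theorem. A moment calculation shows that, with probability
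at least $1/4$, the count is near its mean and the sum of the squared degrees is
small. Talagrand's inequality turns this into exponential bounds for both tails.
\end{abstract}

\section{Introduction} \label{sec:1}

Consider a $k$-uniform hypergraph $H=(V,E)$ with $n$ vertices and $m$ edges. For
$0<p<1$, write $V_p$ for the random subset of $V$ to which each vertex belongs
with probability $p$, independently of the others. We study the number $X$ of
edges that lie inside $V_p$. Its mean is $\mu:=p^km$.

The motivating example is the number of copies of a fixed graph in the random
graph $G(N,p)$. Ruci\'nski~\cite{Ru} determined when this number is
asymptotically normal, and Vu~\cite{Vu} obtained sub-Gaussian tails for
sufficiently large $p$. Wolfovitz reached smaller values of $p$, first for
triangles~\cite{W1} and then for complete and complete bipartite
graphs~\cite{W2}. He derived the latter result from a general theorem about $X$,
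which is the subject of this paper. Warnke~\cite{Wa} later improved the
application to subgraph counts by other methods.

\subsection{Main result}

For $A\subseteq V$, let $X(A)$ count the edges inside $A$, so that $X=X(V_p)$.
Among these edges, let $\deg_A(v)$ count those that contain $v$, and for $u\ne
v$ let $\codeg_A(u,v)$ count those that contain both $u$ and $v$. Put
$\Delta:=\max_v\deg_V(v)$, $\delta:=\min_v\deg_V(v)$ and $\Delta_2:=\max_{u\ne
v}\codeg_V(u,v)$. The hypothesis of the theorem, taken from~\cite{W2}, involves
three further positive parameters $\lambda$, $\Gamma$ and $b$.

\begin{definition}
The tuple $(H,p,\lambda,\Gamma,b)$ is called \emph{nice} when it satisfies:
\begin{itemize}
\item[(P1)] $k\ge3$, $p\le10^{-3}$ and $n\ge n_0$, where $n_0$ is large enough
in terms of $k$;
\item[(P2)] $\sqrt\mu\ge\max\{\ln n,\lambda\}$;
\item[(P3)] $\Delta_2\le\delta/\ln^3n$;
\item[(P4)] for each $q\in[p,1)$, outside an event of probability at most
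$e^{-b\lambda^2}$,
\begin{itemize}
\item[(a)] $\deg_{V_q}(v)\le\max\{2q^{k-1}\Delta,\Gamma\}$ for all $v\in V_q$, and
\item[(b)] if $p^{1/2}q^{k-3/2}\Delta^2n\ln n\ge m$, then
$\codeg_{V_q}(u,v)\le\deg_{V_q}(w)/\ln^3n$ for all $u,v,w\in V_q$ with $u\ne v$.
\end{itemize}
\end{itemize}
\end{definition}

\begin{theorem}[Wolfovitz {\cite[Theorem~1.3]{W2}}] \label{thm:main}
There is a constant $b_k>0$, depending on $k$ alone, such that every nice tuple
$(H,p,\lambda,\Gamma,b)$ satisfies
\[
\Pr\big(|X-\mu|>(\ln n+\lambda)\sqrt\mu\,\big)\le2(\gamma_1+\gamma_2)\ln n,
\]
where
\begin{align*}
\gamma_1&=e^{-b\lambda^2}+2e^{-b_k\lambda^2}
 +2\exp\Big(-\frac{b_km}{p^{k-1}\Delta^2n\ln n}\Big),\\
\gamma_2&=2\exp\Big(-\frac{b_kpn}{\ln^5n}\Big)
 +2\exp\Big(-\frac{b_k\mu}{\Gamma^2\ln^6n}\Big).
\end{align*}
\end{theorem}

The original proof obtains $V_p$ from $V$ by repeated thinning. In every round
it applies McDiarmid's inequality to the number of edges and to the sum of the
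squared degrees, and it carries both estimates forward by an induction that
splits into several cases. We borrow from~\cite{W1,W2} the thinning and the use
of squared degrees, but we ask much less of them. They need only produce a good
outcome with constant probability, and for this first and second moments
suffice. With a suitable thinning ratio, one calculation covers all the rounds.
Exponential bounds then enter at the single density $p$.

This also gives a sharper conclusion. Whenever the bound in
Theorem~\ref{thm:main} is less than $1$, we show that
\begin{equation} \label{eq:strong}
\Pr\big(|X-\mu|>(10k+\lambda)\sqrt\mu\,\big)
\le e^{-b\lambda^2}+8e^{-b_k\lambda^2}+8e^{-b_k\mu/\Gamma^2},
\qquad b_k=(40k)^{-2}.
\end{equation}

\subsection{A probabilistic tool}

The one result that we quote is Talagrand's convex distance
inequality~\cite[Section~4.1]{Ta}; see also the textbooks \cite[Chapter~7]{AS}
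and \cite[Chapter~2]{JLR}. For random subsets it reads as follows. Let $s>0$ and
let $\cA,\cB$ be families of subsets of $V$. Suppose that each $B\in\cB$ has a
nonzero weight function $w_B:V\to[0,\infty)$ with
\[
\sum_{v\in A\triangle B}w_B(v)\ge s\Big(\sum_{v\in V}w_B(v)^2\Big)^{1/2}
\qquad\text{for all }A\in\cA.
\]
Then $\Pr(V_p\in\cA)\Pr(V_p\in\cB)\le e^{-s^2/4}$.

We shall use degrees as weights. This choice is known from work on Poisson
$U$-statistics by Reitzner, Schulte and Th\"ale~\cite{RST} and by Bachmann and
Reitzner~\cite{BR}, where it gives concentration around a median. For other
applications of Talagrand's inequality to counting problems, see~\cite{JR}.

\subsection{Structure of the paper}

Section~\ref{sec:2} deduces Theorem~\ref{thm:main} from the constant-probability
estimate, Lemma~\ref{lemma}. Section~\ref{sec:3} proves that estimate.

\section{Proof of Theorem~\ref{thm:main}} \label{sec:2}

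Take $b_k:=(40k)^{-2}$ and $n_0\ge\exp(4^k)$, and fix a nice tuple. Define
$\theta>0$ by
\begin{equation} \label{eq:theta}
\theta^{k-2}p^{k-1}\Delta^2n=m.
\end{equation}
We may suppose that the bound in the theorem is less than $1$, and then
\begin{equation} \label{eq:wlog}
\theta\ge4\qquad\text{and}\qquad e^{-b\lambda^2}\ln n\le1/2.
\end{equation}
Indeed, the second inequality follows from $2\gamma_1\ln n<1$. As for the first,
$\theta<4$ would give $\theta^{k-2}\le\ln n$, and the last term of $\gamma_1$
would be at least $2/e$.

Since $m\le\Delta n/k$, we get $2p^{k-1}\Delta\le2/(k\theta^{k-2})<1$
from~(\ref{eq:theta}). Degrees are integers, so (P4)(a) with $q=p$ yields
\begin{equation} \label{eq:deg}
\Pr\big(\max\nolimits_v\deg_{V_p}(v)>\Gamma\big)\le e^{-b\lambda^2}.
\end{equation}

For $A\subseteq V$ put
\[
Y(A):=\sum_{v\in A}\deg_A(v)^2=\sum_{e,f\subseteq A}|e\cap f|.
\]
Here and below $(e,f)$ runs over ordered pairs of edges, with $e=f$ allowed. Let
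$\sigma:=10k\sqrt\mu$ and
\[
\cT:=\{A\subseteq V:\ |X(A)-\mu|\le\sigma\ \text{ and }\ Y(A)\le\sigma^2\}.
\]

\begin{lemma} \label{lemma}
For a nice tuple satisfying~(\ref{eq:wlog}), we have $\Pr(V_p\in\cT)\ge1/4$.
\end{lemma}

Granting the lemma, we prove the theorem. For $A,B\subseteq V$, let $r=r(A,B)$
be the number of edges that lie inside $B$ but not inside $A$. Each such edge
meets $B\setminus A$, so
\[
X(B)-X(A)\le r\le\sum_{v\in B\setminus A}\deg_B(v).
\]
Let $s>0$. By Talagrand's inequality with $w_B=\deg_B$,
\begin{equation} \label{eq:tal}
\Pr(V_p\in\cA)\Pr(V_p\in\cB)\le e^{-s^2/4}
\quad\text{if }r>s\sqrt{Y(B)}\text{ for all }A\in\cA,\ B\in\cB.
\end{equation}
(The weights are nonzero because $r>0$.) Put $t:=s\sigma+2k\Gamma s^2$.

For the lower tail, take $\cA=\{A:X(A)<\mu-\sigma-t\}$ and $\cB=\cT$. Then
$r>t\ge s\sigma\ge s\sqrt{Y(B)}$, so~(\ref{eq:tal}) applies.

For the upper tail, take $\cA=\cT$, and let $\cB$ consist of the sets $B$ with
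$X(B)>\mu+\sigma+t$ and $\max_v\deg_B(v)\le\Gamma$. Again $r>t$. In the sum
$Y(B)=\sum_{e,f\subseteq B}|e\cap f|$, the pairs with both edges inside $A$
contribute at most $Y(A)\le\sigma^2$. Every other pair involves one of the $r$
edges not inside $A$, and the pairs involving a given edge $e$ contribute at
most $2\sum_{v\in e}\deg_B(v)\le2k\Gamma$. As $s\sigma\le r$, it follows that
\[
s^2Y(B)\le s^2\sigma^2+2k\Gamma s^2r\le tr<r^2,
\]
so~(\ref{eq:tal}) applies here as well.

In both cases one of the two families is $\cT$. By Lemma~\ref{lemma}, the other
has probability at most $4e^{-s^2/4}$. Together with~(\ref{eq:deg}), this gives
\[
\Pr(|X-\mu|>\sigma+t)\le e^{-b\lambda^2}+8e^{-s^2/4}.
\]
Choose $s:=\min\{\lambda,\sqrt\mu/\Gamma\}/(20k)$. Then $s\sigma$ and $2k\Gamma
s^2$ are each at most $\lambda\sqrt\mu/2$, and
$s^2/4=b_k\min\{\lambda^2,\mu/\Gamma^2\}$. This proves~(\ref{eq:strong}). The
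right-hand side of~(\ref{eq:strong}) is at most $4(\gamma_1+\gamma_2)$, and $\ln
n\ge4^k\ge10k$, so the theorem follows. \qed

\section{Proof of Lemma~\ref{lemma}} \label{sec:3}

Property (P4) allows exceptional outcomes, so we estimate moments on an event
that excludes them. We write $\expec(W;S)$ for the expectation of $W$ times the
indicator of the event $S$.

\subsection{Spread sets}

Call $A\subseteq V$ \emph{spread} if $\codeg_A(u,v)\le\deg_A(v)/(2k)$ for all
distinct $u,v\in A$. Let $Z(A)$ be the number of ordered pairs of edges inside
$A$ that share exactly one vertex.

\begin{proposition} \label{prop}
If $A$ is spread, then $Y(A)\le2Z(A)$.
\end{proposition}

\begin{proof}
We have $j\le j(j-1)$ for $j\ge2$, and $\sum_{u\ne
v}\codeg_A(u,v)=(k-1)\deg_A(v)$ for each fixed $v$. Hence
\[
Y(A)-Z(A)\le\sum_{e,f\subseteq A}|e\cap f|\,(|e\cap f|-1)
=\sum_{v\in A}\sum_{u\ne v}\codeg_A(u,v)^2\le\frac{k-1}{2k}\,Y(A)\le\frac{Y(A)}2.
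\qedhere
\]
\end{proof}

Let $I$ be the least integer with $\theta^Ip\ge1$. Put $q_i:=\theta^ip$ for
$0\le i<I$, and $q_I:=1$. Start from $A_I:=V$ and, for $i=I-1,\dots,0$, form
$A_i$ by retaining each vertex of $A_{i+1}$ independently with probability
$q_i/q_{i+1}$. For $i<I$ the set $A_i$ is distributed as $V_{q_i}$, so we may
take $V_p=A_0$.

Let $S_i$ be the event that $A_i$ is spread, and let $S:=S_1\cap\dots\cap S_I$.
Since $\ln^3n\ge2k$, property (P3) shows that $S_I$ always holds. For $1\le i<I$
we have $q_i\ge\theta p$, and so by~(\ref{eq:theta})
\[
p^{1/2}q_i^{k-3/2}\Delta^2n\ln n\ge\theta^{k-2}p^{k-1}\Delta^2n=m.
\]
Thus (P4)(b), with $w=v$, shows that $S_i$ fails with probability at most
$e^{-b\lambda^2}$. By (P2) we have $1\le\mu\le(pn)^k$, whence
$\theta^{I-1}<1/p\le n$ and $I-1\le\ln n$. The union bound and~(\ref{eq:wlog})
now give
\begin{equation} \label{eq:S}
\Pr(S)\ge1/2.
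\end{equation}

\subsection{Moment estimates}

Fix $0\le i<I$ and write $\rho:=q_i/q_{i+1}\ge1/\theta$. Given $A_{i+1}$,
disjoint edges survive independently, and any two edges $e,f\subseteq A_{i+1}$
both survive with probability $\rho^{|e\cup f|}$. Therefore
\begin{equation} \label{eq:var}
\var\big(X(A_i)\mid A_{i+1}\big)
\le\sum_{e,f\subseteq A_{i+1}}|e\cap f|\,\rho^{|e\cup f|}
=\expec\big(Y(A_i)\mid A_{i+1}\big).
\end{equation}
Separating the terms with $e=f$ shows that this sum is at most
$k\rho^kX(A_{i+1})+\rho^{k+1}Y(A_{i+1})$. On $S_{i+1}$ we have
$Y(A_{i+1})\le2Z(A_{i+1})$ by Proposition~\ref{prop}. Moreover, $\expec
X(A_{i+1})=q_{i+1}^km$ and $\expec Z(A_{i+1})=q_{i+1}^{2k-1}Z(V)\le
q_{i+1}^{2k-1}\Delta^2n$. Since $S_{i+1}$ is determined by $A_{i+1}$, we obtain
\begin{align}
\expec\big(Y(A_i);S_{i+1}\big)
&\le kq_i^km+2\rho^{2-k}q_i^{2k-1}\Delta^2n\notag\\
&\le k\theta^{ki}\mu+2\theta^{(2k-1)i}\mu\;\le\;k^2\theta^{(2k-1)i}\mu,
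\label{eq:Y}
\end{align}
where the second inequality uses $\rho^{2-k}\le\theta^{k-2}$
and~(\ref{eq:theta}). The case $i=0$ gives $\expec(Y(V_p);S)\le
k^2\mu=\sigma^2/100$.

Next let $M_i:=(p/q_i)^kX(A_i)$ for $0\le i\le I$, so that $M_0=X$ and
$M_I=\mu$. For $i<I$ we have $\expec(M_i\mid A_{i+1})=M_{i+1}$, and
so~(\ref{eq:var}) and~(\ref{eq:Y}) give
\[
\expec\big((M_i-M_{i+1})^2;S_{i+1}\big)
\le\theta^{-2ki}\expec\big(Y(A_i);S_{i+1}\big)
\le k^2\theta^{-i}\mu\le k^24^{-i}\mu.
\]
By the triangle and Cauchy--Schwarz inequalities,
\[
\expec\big(|X-\mu|;S\big)\le\sum_{i=0}^{I-1}\expec\big(|M_i-M_{i+1}|;S_{i+1}\big)
\le\sum_{i\ge0}k2^{-i}\sqrt\mu=\sigma/5.
\]
Finally, (\ref{eq:S}) and Markov's inequality yield
\[
\Pr(V_p\in\cT)\ge\Pr(S)-\frac{\expec(|X-\mu|;S)}{\sigma}
-\frac{\expec(Y(V_p);S)}{\sigma^2}
\ge\frac12-\frac15-\frac1{100}>\frac14,
\]
which proves the lemma. \qed

\end{document}
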